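\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\St}{\mathbf{St}}
\DeclareMathOperator{\Dext}{Dext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
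\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Discrete extensions and commuting matrices]{Discrete extensions, stable categories\\ and commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient versions of the vanishing theorems of Chan and Mazorchuk for discrete extensions of finitary $2$-representations. For Soergel bimodules of type $A$, we determine all pairs of simple transitive $2$-representations which have a discrete extension. They correspond to the Jordan types of commuting nilpotent matrices with a cyclic vector.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Finitary $2$-representation theory, developed in a series of papers including \cite{MM1,MM5}, has a good notion of a simple object. Much less is known about the ways in which simple objects can be glued. To study this, Chan and Mazorchuk \cite{CM} introduced the diagram of a $2$-representation, and the set $\Dext(\bN,\bK)$ of discrete extensions of $\bN$ by $\bK$.

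They proved two general vanishing theorems. By \cite[Theorem~13]{CM}, if all two-sided cells are idempotent, then an isotypic $2$-representation with a ``good'' apex has a diagram without edges. Kildetoft and Mazorchuk \cite{KM} then showed that every idempotent cell is good, which settled \cite[Conjecture~12]{CM}. By \cite[Theorem~25]{CM}, in the weakly fiat case $\Dext(\bN,\bK)$ is empty if the apexes satisfy $\J_{\bK}\leq_J\J_{\bN}$, the cell $\J_{\bK}$ is good, and a further condition on left cells holds. We refer to \cite[Subsection~6.3]{Ma} for a survey. Later, Chan and Miemietz \cite{CMi} described the short exact sequences with a given middle term using coalgebras.

These vanishing conditions are only sufficient. The aim of the present paper is to replace them by conditions which are also necessary.

For an arbitrary finitary $2$-category, Theorem~\ref{thmA} finds the exact condition on a two-sided cell $\J$ under which vertices with apex $\J$ are incomparable in all $2$-representations having only apexes $\leq_J\J$. For a weakly fiat $2$-category, Theorem~\ref{thmB} shows, without further hypotheses, that
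\[
\Dext(\bN,\bK)\neq\varnothing\quad\Longrightarrow\quad \J_{\bN}<_J\J_{\bK}.
\]
Theorem~\ref{thmC} describes the whole set $\Dext(\bN,\bK)$ in terms of morphisms from $\bN$ to the stable category of $\bK$. The construction in its proof also answers the question asked after \cite[Theorem~22]{CM}.

It is natural to ask whether the displayed implication can be reversed. It cannot, and our main result, Theorem~\ref{thmD}, gives the complete answer for Soergel bimodules of the symmetric group $\mathfrak{S}_n$. Here the simple transitive $2$-representations $\bC_\lambda$ are indexed by partitions of $n$, and we prove:
\begin{quote}
\emph{$\Dext(\bC_\lambda,\bC_\mu)\neq\varnothing$ if and only if $\lambda\neq\mu$ and there is an $n$-dimensional quotient algebra of $\mathbb{C}[x,y]$ on which $x$ and $y$ act nilpotently with Jordan types $\mu$ and $\lambda^t$, respectively.}
\end{quote}
The hidden extension found in \cite[Subsection~7.2]{CM} is the case $\lambda=(1,1,1)$, $\mu=(3)$. The converse of the displayed implication first fails for $n=4$.

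To prove Theorem~\ref{thmD}, we identify the derived category of $\bC_\mu$ with a category of graded matrix factorizations (Theorem~\ref{thmE}). The idea that Soergel bimodules are related to matrix factorizations and to commuting matrices with a cyclic vector comes from the work of Oblomkov and Rozansky \cite{OR} and of Gorsky, Negu\c{t} and Rasmussen \cite{GNR} on link homology. See also \cite{AK} for braid group actions on matrix factorizations. We do not use the results of these three papers.

Section~\ref{s2} fixes the notation. Section~\ref{s3} studies the behaviour of the apex in a diagram, and Section~\ref{s4} relates discrete extensions to stable categories. Section~\ref{s5} states the main result and collects the facts about Soergel bimodules which we need. Section~\ref{s6} constructs the geometric model and completes the proof.

\section{Notation and preliminaries}\label{s2}

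\subsection{Conventions}

We work over an algebraically closed field and use the terminology of \cite{CM}, whose statements we cite by their numbers in the arXiv version. Morphisms of $2$-representations are strong $2$-natural transformations. We also use actions on additive categories which are not finitary, and we do not distinguish a coherent action from its strictification. For indecomposable $1$-morphisms, $\rF\leq_J\rG$ means that $\rG$ is a summand of some $\rH\rF\rH'$. We write $\rF(\J)$ for the sum of the elements of a cell $\J$.

\subsection{Diagrams and discrete extensions}

Let $\bM$ be a finitary $2$-representation of a finitary $2$-category $\cC$. For indecomposable objects, write $X\to Y$ if $Y$ is a summand of some $\rF X$. The equivalence classes of this preorder are the \emph{vertices} of $\bM$. Their Hasse diagram is the \emph{diagram} of $\bM$, and it is \emph{semi-simple} if it has no edges.

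Let $[\rF]$ be the matrix of $\rF$ in the basis of all indecomposable objects. Write $[\rF]_{\tau\rho}$ for its block with rows in the vertex $\tau$ and columns in the vertex $\rho$, and put $[\rF]_\rho=[\rF]_{\rho\rho}$. By \cite[Lemma~1]{CM}, there is an idempotent two-sided cell $\J_\rho$, the \emph{apex} of $\rho$, such that, for indecomposable $\rF$,
\[
[\rF]_\rho\neq0\quad\Longleftrightarrow\quad \rF\leq_J\J_\rho .
\]
The apex of a transitive $2$-representation $\bN$ is denoted by $\J_{\bN}$.

Suppose that $\bM$ has two vertices $\rho$ and $\tau$, and that $\tau$ spans a full $2$-subrepresentation $\bK$. Let $\bN$ be the quotient of $\bM$ by the morphisms which factor through $\bK$. Then
\begin{equation}\label{ses}
0\to\bK\to\bM\to\bN\to0
\end{equation}
is called a short exact sequence. Let $\Theta(\bM)$ be the set of indecomposable $\rF$ with $[\rF]_{\tau\rho}\neq0$. The set $\Dext(\bN,\bK)$ consists of all non-empty $\Theta(\bM)$ which occur with the given end terms, up to equivalence.

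\subsection{Abelianization in the weakly fiat case}

If $\cC$ is weakly fiat, then the left and right adjoints ${}^*\rF$ and $\rF^*$ of an indecomposable $\rF$ lie in the two-sided cell of $\rF$, see \cite[Lemma~19]{CM}. We identify $\bK$ with the projective objects in its abelianization $\overline{\bK}$.

\begin{lemma}\label{yoneda}
Let $\cC$ be weakly fiat. Let $\bK$ be a full finitary $2$-subrepresentation of a $2$-representation $\bM$ with finite dimensional morphism spaces. Then $X\mapsto\Hom(-,X)|_{\bK}$ is a morphism $\bM\to\overline{\bK}$ which extends the inclusion of $\bK$.
\end{lemma}

\begin{proof}
View $\overline{\bK}$ as the category of finite dimensional contravariant functors on $\bK$. Then $\rF$ acts by precomposition with ${}^*\rF$, because both actions are right exact and they agree on representable functors. The adjunctions $\Hom({}^*\rF-,X)\cong\Hom(-,\rF X)$ are the required coherence isomorphisms.
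\end{proof}

\section{Diagrams and the apex}\label{s3}

\subsection{A growth estimate}

As in \cite{KM}, our tool is the Perron--Frobenius theorem.

\begin{proposition}\label{growth}
Let $\cC$ be finitary, and let $\rho\to\tau$ be distinct vertices of a finitary $2$-representation $\bM$ which have the same apex $\J$. Then there are $\rF,\rF'\in\J$ and an indecomposable $\rH\not\leq_J\J$ such that $\bM(\rF\rH\rF')\neq0$.
\end{proposition}

\begin{proof}
Let $U$ be the sum of the matrices of all indecomposable $1$-morphisms, and let $E=[\rF(\J)]$. The blocks $U_\rho$ and $U_\tau$ have positive entries. Let $r>0$ be the smaller of their Perron--Frobenius eigenvalues. The blocks $U_{\tau\rho}$, $E_\rho$ and $E_\tau$ are non-zero. Write $|\cdot|$ for the sum of the entries of a matrix.

Assume that $E[\rH]E=0$ for all indecomposable $\rH\not\leq_J\J$. For $\rG\leq_J\J$, both $[\rG]_\rho$ and $[\rG]_\tau$ are non-zero. Hence there is a constant $c$ such that, for all indecomposable $\rG$,
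\[
\big|E[\rG]E\big|\leq c\,\big|[\rG]_\rho\big|\qquad\text{and}\qquad \big|E[\rG]E\big|\leq c\,\big|[\rG]_\tau\big|.
\]
Now $U^m$ is a non-negative combination of the $[\rG]$, and its diagonal blocks at $\rho$ and $\tau$ are $U_\rho^m$ and $U_\tau^m$. Therefore $|EU^mE|=O(r^m)$.

On the other hand, we have the entrywise inequality
\[
(EU^mE)_{\tau\rho}\geq\sum_{j=1}^{m-2}E_\tau U_\tau^{j}U_{\tau\rho}U_\rho^{m-1-j}E_\rho .
\]
All entries of $U_\rho^j$ and $U_\tau^j$ are at least $c'r^j$, with $c'>0$ independent of $j\geq1$. So $|EU^mE|\geq c''(m-2)r^m$ for some $c''>0$, a contradiction.
\end{proof}

In particular, if all vertices of $\bM$ have apex $\J$, then the diagram of $\bM$ is semi-simple if and only if $\bM$ annihilates every $\rH\not\leq_J\J$.

\subsection{Arbitrary finitary $2$-categories}

\begin{theorem}\label{thmA}
For an idempotent two-sided cell $\J$ of a finitary $2$-category $\cC$, the following conditions are equivalent.
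\begin{enumerate}[$($a$)$]
\item For all $\rF,\rF'\in\J$ and all indecomposable $\rH\not\leq_J\J$, each indecomposable summand $\rG$ of $\rF\rH\rF'$ satisfies $\rG\geq_J\J'$ for some idempotent cell $\J'\not\leq_J\J$.
\item If all vertices of a finitary $2$-representation have apex $\leq_J\J$, then its vertices with apex $\J$ are pairwise incomparable.
\end{enumerate}
\end{theorem}

Every $\rG$ in (a) satisfies $\rG>_J\J$. So (a) holds whenever the cells strictly above $\J$ are idempotent. Thus the theorem contains \cite[Theorem~13]{CM} and its improvement in \cite{KM}.

\begin{proof}
Let $\mathcal{I}$ be the set of indecomposable $\rG$ such that $\rG\geq_J\J'$ for some idempotent cell $\J'\not\leq_J\J$. Note that each element of an idempotent cell is a summand of a product of two elements of this cell. By induction, it is a summand of a product of any number of them.

Assume (a), and let $\bM$ be as in (b). The matrices of all $\rH\not\leq_J\J$ are strictly block triangular, so long products of them vanish. Hence $\bM$ annihilates every idempotent cell $\J'\not\leq_J\J$, and therefore $\mathcal{I}$. Now (b) follows from Proposition~\ref{growth}.

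Assume that (a) fails, so that a summand $\rG$ of some $\rF\rH\rF'$ is not in $\mathcal{I}$. Let $\bM$ be the sum of the principal $2$-representations, taken modulo the morphisms which factor through $\add\mathcal{I}$. Its indecomposable objects are the indecomposable $1$-morphisms outside $\mathcal{I}$. It annihilates $\mathcal{I}$, so all its apexes are $\leq_J\J$.

Call a sequence of indecomposable $1$-morphisms a \emph{chain} if each term is a summand of the product of an element of $\J$ with the preceding term. A sufficiently long chain of objects of $\bM$ repeats a term. The vertex of that term is not annihilated by $\J$, so it has apex $\J$.

Write $\rF'$ as a summand of a long product of elements of $\J$. This gives a long chain inside $\J$ which ends at $\rF'$, and hence a vertex $\rho\subset\J$ with apex $\J$ and $\rho\to\rF'$. Treating $\rF$ in the same way, we get a long chain from a summand of $\rH\rF'$ to $\rG$. Its terms are $\geq_J\rH$ and $\leq_J\rG$, so they lie neither in $\J$ nor in $\mathcal{I}$. This gives a vertex $\tau\neq\rho$ with apex $\J$ and $\rF'\to\tau$. So (b) fails.
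\end{proof}

\subsection{Weakly fiat $2$-categories}

The following removes the auxiliary assumptions from \cite[Theorem~25]{CM} and also covers incomparable apexes.

\begin{theorem}\label{thmB}
Let $\cC$ be weakly fiat. If $\rho\to\tau$ are distinct vertices of a finitary $2$-representation, then $\J_\rho<_J\J_\tau$. In particular, $\Dext(\bN,\bK)=\varnothing$ unless $\J_{\bN}<_J\J_{\bK}$.
\end{theorem}

\begin{proof}
We may assume that $\rho$ and $\tau$ are joined by an edge. Passing to a subquotient, we may then assume that we are in the situation \eqref{ses}.

Let $\Omega$ be the set of indecomposable summands of all $\rH X$, where $X\in\bM$ and $\rH\not\leq_J\J_\tau$. The additive closure of $\Omega$ is stable under $\cC$. Each such $\rH^*$ annihilates $\bK$, so $\Hom(\rH X,Y)\cong\Hom(X,\rH^*Y)=0$ for $Y\in\tau$, cf.\ \cite[Proposition~18]{CM}. Thus $\Omega$ does not meet $\tau$. Since $\rho\to\tau$, it does not meet $\rho$ either.

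So $\bM$ annihilates all $\rH\not\leq_J\J_\tau$. This gives $\J_\rho\leq_J\J_\tau$, and equality is excluded by Proposition~\ref{growth}.
\end{proof}

\section{Discrete extensions and stable categories}\label{s4}

\subsection{Description of all discrete extensions}

Let $\bK$ and $\bN$ be transitive. Denote by $\St(\bK)$ the quotient of $\overline{\bK}$ by the morphisms which factor through projective objects. It inherits an action of $\cC$.

Let $\Psi:\bN\to\St(\bK)$ be a morphism. For an indecomposable $X\in\bN$, let $Z_X\in\overline{\bK}$ be the representative of $\Psi X$ without non-zero projective summands. It is unique up to isomorphism. Let $\Theta(\Psi)$ be the set of indecomposable $\rF$ such that some $\rF Z_X$ has a non-zero projective summand.

\begin{theorem}\label{thmC}
Let $\bK$ and $\bN$ be transitive $2$-representations of a finitary $2$-category $\cC$.
\begin{enumerate}[$($i$)$]
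\item Every non-empty $\Theta(\Psi)$ belongs to $\Dext(\bN,\bK)$.
\item If $\cC$ is weakly fiat, then every element of $\Dext(\bN,\bK)$ has this form.
\item If $\cC$ is fiat and $\bK$ is simple transitive, then $\Dext(\bN,\bK)\neq\varnothing$ if and only if there is a non-zero morphism $\bN\to\St(\bK)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\bM$ be the fibre product of $\bN$ and $\overline{\bK}$ over $\St(\bK)$. Its objects are the triples $(X,Z,\varphi)$, where $X\in\bN$, $Z\in\overline{\bK}$, and $\varphi:\Psi X\to Z$ is a stable isomorphism. Its morphisms are the pairs of morphisms compatible with the $\varphi$'s, and $\cC$ acts componentwise.

A stable isomorphism between modules without projective summands lifts to an isomorphism. Hence every object of $\bM$ is a sum of objects $(X,Z_X,\varphi)$, with $X$ indecomposable, and of objects $(0,Q,0)$, with $Q$ indecomposable projective. All these objects are indecomposable, and the isomorphism class of $(X,Z_X,\varphi)$ depends only on $X$. Morphism spaces are finite dimensional and idempotents split, so $\bM$ is finitary.

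The objects $(0,Q,0)$ span a copy of $\bK$. The projection $\bM\to\bN$ is full and dense, and its kernel consists of the morphisms which factor through this copy. So we have a sequence \eqref{ses}. Finally, $\rF(X,Z_X,\varphi)$ has a non-zero summand in $\bK$ exactly when $\rF Z_X$ has a non-zero projective summand. Thus $\Theta(\bM)=\Theta(\Psi)$.

(ii) Take a sequence \eqref{ses} with $\Theta(\bM)\neq\varnothing$. The morphism $\Phi:\bM\to\overline{\bK}$ of Lemma~\ref{yoneda} induces a morphism $\Psi:\bN\to\St(\bK)$. Put $\rG=\rF(\J_{\bK})$. By Theorem~\ref{thmB}, ${}^*\rG$ annihilates $\bN$, so it maps $\bM$ into $\bK$. For $X\in\bM$ and $Y\in\bK$, we get
\[
\Hom(X,\rG Y)\cong\Hom({}^*\rG X,Y)\cong\Hom({}^*\rG\,\Phi X,Y)\cong\Hom(\Phi X,\rG Y),
\]
and the composite is the map induced by $\Phi$. By transitivity, the objects $\rG Y$ generate $\bK$ additively. So $\Phi$ is bijective on $\Hom(X,Y)$ for all $Y\in\bK$. It is bijective on $\Hom(Y,X)$ by Yoneda's lemma.

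Consequently, $Y$ is a summand of $X$ if and only if it is a summand of $\Phi X$. For $X\in\rho$, this shows that $\Phi X\cong Z_X$. Applied to $\rF X$, it shows that $\Theta(\bM)=\Theta(\Psi)$.

(iii) Under these assumptions, the $1$-morphisms of $\J_{\bK}$ send all objects of $\overline{\bK}$ to projective objects \cite[Theorem~2]{KMMZ}. If $Z\neq0$, then $\Hom(Y,\rG Z)\cong\Hom({}^*\rG Y,Z)$ is non-zero for some $Y\in\bK$, so $\rG Z\neq0$. Hence $\Theta(\Psi)\neq\varnothing$ if and only if $\Psi\neq0$.
\end{proof}

\subsection{The $2$-category $\cC_A$}

Let $A$ be a basic, connected, finite dimensional algebra with simple modules $L_1,\dots,L_n$, none of which is projective. As in \cite[Section~6]{CM}, let $\mathcal{L}_0$ be the cell of the identity in $\cC_A$. Let $\mathcal{L}_j$ be the left cell formed by the bimodules $Ae_i\otimes e_jA$, and let $\mathcal{E}_A$ be the set of non-empty unions of $\mathcal{L}_1,\dots,\mathcal{L}_n$. The following answers the question after \cite[Theorem~22]{CM}.

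\begin{corollary}
We have $\Dext(\bC_{\mathcal{L}_0},\bC_{\mathcal{L}_1})=\mathcal{E}_A$.
\end{corollary}

\begin{proof}
The inclusion $\subset$ is part of \cite[Theorem~22]{CM}. The abelianization of $\bC_{\mathcal{L}_1}$ is $A$-mod. For a non-empty set $I$ of indices, put $Z=\bigoplus_{j\in I}L_j$. The radical of the centre of $A$ annihilates $Z$, and all non-identity indecomposable $1$-morphisms send $Z$ to projective modules. So evaluation at $Z$ defines a morphism $\Psi:\bC_{\mathcal{L}_0}\to\St(\bC_{\mathcal{L}_1})$. We have $\Theta(\Psi)=\bigcup_{j\in I}\mathcal{L}_j$, and Theorem~\ref{thmC}(i) applies.
\end{proof}

\section{Discrete extensions for Soergel bimodules of type $A$}\label{s5}

\subsection{The main result}

From now on the field is $\mathbb{C}$. Put $R=\mathbb{C}[\xi_1,\dots,\xi_n]$. For a composition $\nu$ of $n$, let $R^\nu$ be the ring of invariants of the Young subgroup $\mathfrak{S}_\nu$. Let $R^\nu_+$ be its augmentation ideal, and put $\theta_\nu=R\otimes_{R^\nu}R$. If $\mathfrak{S}_\nu$ is generated by one simple reflection $s$, we use the index $s$ instead of $\nu$.

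Let $\cS$ be the fiat $2$-category of Soergel bimodules over the coinvariant algebra. Equivalently, $\cS$ is the category of Soergel $R$-$R$--bimodules, with the grading forgotten, modulo the ideal generated by $R^{(n)}_+$, see \cite{So}.

The two-sided cells of $\cS$ are the cells $\J_\nu\ni\theta_\nu$, where $\nu$ is a partition of $n$. They are strongly regular, and $\leq_J$ is the dominance order $\leq$, see e.g.\ \cite{Ge}. By strong regularity,
\begin{equation}\label{sandwich}
\text{every indecomposable summand of $\theta_\nu\rF\theta_\nu$ is either $\theta_\nu$ or $>_J\theta_\nu$.}
\end{equation}
Up to equivalence, there is a unique simple transitive $2$-representation $\bC_\nu$ with apex $\J_\nu$, namely a cell $2$-representation \cite{MM1,MM5}.

\begin{theorem}\label{thmD}
Let $\lambda$ and $\mu$ be partitions of $n$. Let $\bN$ be a transitive $2$-representation of $\cS$ with apex $\J_\lambda$, for example $\bC_\lambda$. Then the following conditions are equivalent.
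\begin{enumerate}[$($a$)$]
\item $\Dext(\bN,\bC_\mu)\neq\varnothing$.
\item $\lambda\neq\mu$, and there is a pair of commuting nilpotent $n\times n$ matrices $x,y$, having a cyclic vector, such that $x$ has Jordan type $\mu$ and $y$ has Jordan type $\lambda^t$.
\end{enumerate}
\end{theorem}

Here a vector $v$ is cyclic if $\mathbb{C}[x,y]v=\mathbb{C}^n$. The proof is completed in Subsection~\ref{final}.

\subsection{Examples}

\begin{corollary}
Write $\lambda\prec\mu$ if $\Dext(\bC_\lambda,\bC_\mu)\neq\varnothing$.
\begin{enumerate}[$($i$)$]
\item We have $\lambda\prec\mu$ if and only if $\mu^t\prec\lambda^t$.
\item We have $\lambda\prec(n)$ if and only if $\lambda=(k,\dots,k,r)$ with $0\leq r<k<n$.
\item We have $(1^n)\prec\mu$ if and only if $\mu\neq(1^n)$ and the parts of $\mu$ differ by at most one.
\item If $\mu$ is obtained from $\lambda$ by moving one box to a higher row, then $\lambda\prec\mu$.
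\end{enumerate}
\end{corollary}

\begin{proof}
For (i), swap $x$ and $y$. If $x$ is regular, then $y$ is a polynomial in $x$, so it has the Jordan type of some $x^k$. This gives (ii), and (iii) follows from (i) and (ii).

For (iv), identify a partition $\nu$ with the set of monomials $x^ay^b$, where $a<\nu_{b+1}$. Let $m\in\lambda\setminus\mu$ and $m'\in\mu\setminus\lambda$. Then $m-m'$ and the monomials outside $\lambda\cup\mu$ span an ideal. Let $V$ be the quotient of $\mathbb{C}[x,y]$ by this ideal. The monomial $m'$ has the larger $x$-degree and $m$ has the larger $y$-degree. Hence $\dim x^jV$ counts the monomials of $\mu$ divisible by $x^j$, and $\dim y^jV$ counts the monomials of $\lambda$ divisible by $y^j$. This gives the required Jordan types.
\end{proof}

For $n\leq3$, the relations $\prec$ and $<$ therefore coincide. For $n=4$, they differ exactly at the pairs $(1^4)<(3,1)$ and $(2,1,1)<(4)$. In particular, $\prec$ is not transitive.

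\subsection{Recognizing cell $2$-representations}

\begin{lemma}\label{recognize}
Let $\mathbf{Q}$ be a transitive $2$-representation of $\cS$ with apex $\J_\nu$. Assume that $P$ is an indecomposable object such that $\theta_\nu Q\in\add P$ for all $Q\in\mathbf{Q}$. Assume also that the natural map $R\to\End(P)$ is surjective and kills $R^\nu_+$. Then $\mathbf{Q}$ is equivalent to $\bC_\nu$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_\nu$, and let $\varepsilon$ be the multiplication map from $\theta$ to the identity. The object $P$ is a summand of some $\theta Q$, and $\varepsilon\theta:\theta\theta\to\theta$ is a split epimorphism. So $\varepsilon_P$ is a split epimorphism.

Let $\mathbf{I}$ be a non-zero invariant ideal. By transitivity and adjunction, it contains a non-zero $f:P\to Q$. From $f\varepsilon_P=\varepsilon_Q\,\theta(f)$, we get $\theta(f)\neq0$. Hence $\mathbf{I}$ contains a non-zero endomorphism of $P$. This endomorphism is the action of some $r\in R\setminus R^\nu_+R$.

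As $R$ is free over $R^\nu$, there is an $R^\nu$-linear map $\psi:R\to R^\nu$ with $\psi(r)\in1+R^\nu_+$. Consider the composite $\theta\to\theta\theta\to\theta\theta\to\theta$ given by
\[
a\otimes b\mapsto a\otimes1\otimes b\mapsto a\otimes r\otimes b\mapsto a\psi(r)\otimes b .
\]
Its value at $P$ is the identity of $\theta P\neq0$. The value at $P$ of the middle map is obtained by applying $\theta$ to the action of $r$ on $\theta P\in\add P$, so it lies in $\mathbf{I}$. Thus $\mathbf{I}$ contains $\mathrm{id}_P$, and $\mathbf{Q}$ is simple transitive.
\end{proof}

\begin{lemma}\label{universal}
Let $Z$ be an object in a $2$-representation $\bM$ of $\cS$, not necessarily finitary. Assume that $Z$ is annihilated by $\xi_1,\dots,\xi_n$ and by all $\rH\not\leq_J\J_\lambda$, and that $\theta_\lambda Z\neq0$. Then there is a non-zero morphism $\bC_\lambda\to\bM$.
\end{lemma}

\begin{proof}
Consider the additive closure of all $\rF\theta_\lambda$ in the principal $2$-representation. Let $\mathbf{Q}$ be its quotient by the objects $\rH>_J\J_\lambda$ and by the right action of $\xi_1,\dots,\xi_n$. The indecomposable objects of $\mathbf{Q}$ form the left cell of $\theta_\lambda$, so $\mathbf{Q}$ is transitive with apex $\J_\lambda$. The endomorphism algebra of the bimodule $\theta_\lambda$ is $R\otimes_{R^\lambda}R$. Together with \eqref{sandwich}, this shows that Lemma~\ref{recognize} applies to $P=\theta_\lambda$. Evaluation at $Z$ is a non-zero morphism $\mathbf{Q}\to\bM$.
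\end{proof}

\subsection{Soergel bimodules as integral kernels}\label{kernels}

In what follows, functors between categories of sheaves are derived. Let $V$ be a vector space of dimension $n$, and put $G=GL(V)$ and $\g=\End(V)$. For a flag $\phi$ in $V$, let $\mathfrak{p}_\phi\subset\g$ be its stabilizer and $\mathfrak{n}_\phi=\mathfrak{p}_\phi^\perp$ the nilradical. Put
\[
\tg_\nu=\{(x,\phi):\ \phi\text{ is a flag of type }\nu,\ x\in\mathfrak{p}_\phi\},\qquad \tg=\tg_{(1^n)},
\]
and let $\pi_\nu:\tg\to\tg_\nu$ be the projection. On $\tg$ we have the line bundles $L_i=\phi_i/\phi_{i-1}$. We view $\xi_i$ as the eigenvalue of $x$ on $L_i$.

It is standard that $\pi_{\nu*}\cO\cong\cO\otimes_{R^\nu}R$. The canonical bundles of the $\tg_\nu$ are equivariantly trivial, so $\pi_\nu^*$ and $\pi_{\nu*}$ are biadjoint.

Let $\mathcal{H}$ be the $G$-equivariant derived category of quasi-coherent sheaves on $\tg\times_\g\tg$, with the convolution product $\star$. It is the category of endofunctors of the derived category of $\tg/G$ which are linear over $\g/G$. Hence it acts on every derived base change of $\tg/G\to\g/G$, see \cite{BFN}. The kernel of $\pi_\nu^*\pi_{\nu*}$ is the structure sheaf $\cB_\nu$ of $\tg\times_{\tg_\nu}\tg$. This is a complete intersection whose components all dominate $\g$.

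Let $s=(i,i+1)$, and use primes for the second factor of $\tg\times_{\tg_s}\tg$. In local coordinates, $x$ acts on $\phi_{i+1}/\phi_{i-1}$ by $\left(\begin{smallmatrix}\xi_i&c\\0&\xi_{i+1}\end{smallmatrix}\right)$, and $\phi'_i/\phi_{i-1}$ is spanned by $e_1+ue_2$. The fibre product is then given by $uf=0$, where
\[
f=\xi_i-\xi_{i+1}+cu=\xi_i'-\xi_{i+1}.
\]
Its components are the diagonal $\Delta=\{u=0\}$ and $Z_s=\{f=0\}$. Up to sign, $u$ is the natural map $L_i\to L'_{i+1}$. Multiplication by $f$ and by $u$ gives exact sequences
\begin{gather}
0\to\cO_\Delta\to\cB_s\to\cO_{Z_s}\to0,\label{ex1}\\
0\to\cO_{Z_s}\otimes L_i\otimes(L'_{i+1})^{-1}\to\cB_s\to\cO_\Delta\to0.\label{ex2}
\end{gather}
Let $T_s$ and $T'_s$ denote the last term of \eqref{ex1} and the first term of \eqref{ex2}, respectively. We have $\cB_s\star\cB_s\cong\cB_s\otimes_{R^s}R$, and $R$ has the basis $1,\xi_i$ over $R^s$. Hence both sequences split after convolution with $\cB_s$, and
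\begin{equation}\label{absorb}
T_s\star\cB_s\cong\cB_s\cong T_s'\star\cB_s .
\end{equation}

The next statement, and the use of the Kostant slice in its proof, are known in several versions, see \cite{Do,BR2}. We include a proof of the version we need.

\begin{proposition}\label{action}
There is a monoidal functor from the category of Soergel $R$-$R$--bimodules to $\mathcal{H}$ which sends each $\theta_\nu$ to $\cB_\nu$, and each $r\in R=\End(R)$ to multiplication by $r$.
\end{proposition}

\begin{proof}
Base change to the Kostant slice is a monoidal functor $\kappa$ from $\mathcal{H}$ to the derived category of $R\otimes_{R^{(n)}}R$-modules, and $\kappa(\cB_\nu)=\theta_\nu$. Call a product of kernels $\cB_s$ a \emph{word}.

\emph{Faithfulness.} For $w\in\mathfrak{S}_n$, let $Z_w$ be the closure of the graph of $w$ over the regular semisimple locus. By \cite[Theorem~2.2.1]{BR1} and its characteristic zero version proved there, $\cO_{Z_w}\star\cO_{Z_s}\cong\cO_{Z_{ws}}$ on $\tg\times\tg$ whenever $ws>w$. In this case, \eqref{ex1} and \eqref{absorb} show that $\cO_{Z_{ws}}\star\cB_s\cong\cO_{Z_w}\star\cB_s$ is an extension of $\cO_{Z_{ws}}$ by $\cO_{Z_w}$. By induction, every word is an iterated extension of sheaves $\cO_{Z_w}$.

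Thus the words, and also the $\cB_\nu$, are sheaves without torsion over $\mathbb{C}[\g]$. An equivariant map which vanishes over the Kostant slice vanishes over the regular locus of $\g$. So $\kappa$ is faithful on these objects.

\emph{Fullness.} Let $\mathcal{F}$ be a word in the simple reflections of $\mathfrak{S}_\nu$. It is the direct image of the structure sheaf of an iterated derived fibre product, which maps to $\tg\times_{\tg_\nu}\tg$. Each element of $\kappa\mathcal{F}=R\otimes_{R^s}\dots\otimes_{R^{s'}}R$ defines an invariant function on this iterated product, and hence a map $\cB_\nu\to\mathcal{F}$. So all bimodule maps $\theta_\nu\to\kappa\mathcal{F}$ lift to $\mathcal{H}$. The kernels $\cB_\nu$ and $\cB_s$ are self-adjoint, and $\kappa$ respects adjoints. So all maps $\kappa\mathcal{F}\to\theta_\nu$ lift too.

By \cite{EK}, the maps between Bott--Samelson bimodules are generated monoidally by the polynomials, the Frobenius structure maps of the $\theta_s$, and the degree zero maps between the two sides of each braid relation. Each generator is a composite $\kappa\mathcal{F}\to\theta_\nu\to\kappa\mathcal{F}'$ of maps of the above kinds, with $\mathfrak{S}_\nu$ of rank at most two. So $\kappa$ is full on words.

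We now invert $\kappa$ on words and pass to sums and summands. The bimodule $\theta_\nu$ is a summand of a Bott--Samelson bimodule for $\mathfrak{S}_\nu$. The inclusion and the projection lift, so, by faithfulness, $\theta_\nu$ is sent to $\cB_\nu$.
\end{proof}

\section{A geometric model for cell $2$-representations}\label{s6}

\subsection{Singularity categories}\label{sing}

Let $U$ be a smooth connected quasi-projective variety with an action of $\Gm$. Let $W\neq0$ be a function on $U$ of weight one, with zero scheme $H$. By Euler's identity, the singular locus of $H$ is the critical locus of $W$.

Let $\D(H)$ be the idempotent completion of $D^b\mathrm{Coh}^{\Gm}(H)/\mathrm{Perf}^{\Gm}(H)$. The \emph{support} $\supp E$ of an object $E$ is the set of points at which $E$ is not perfect. It is a closed $\Gm$-stable subset of the critical locus.

By Orlov's theorem \cite{Or}, in its equivariant form \cite{BFK}, $\D(H)$ is the category of compact objects in the derived category of quasi-coherent graded factorizations of $W$. We use the following standard consequences.
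\begin{itemize}
\item The shift $[2]$ is the twist by the tautological character. So a function of weight $d$ defines a natural transformation $\mathrm{id}\to[2d]$.
\item The space $\Hom^\bullet(E,E')=\bigoplus_i\Hom(E,E'[i])$ is the $\mathbb{Z}/2$-graded hypercohomology of a $2$-periodic complex of coherent sheaves. The cohomology sheaves of this complex are supported on $\supp E\cap\supp E'$.
\end{itemize}
Write $\langle B\rangle_d$ for the objects obtained from $B$ using finite sums, shifts, summands and at most $d-1$ cones. A triangulated category is \emph{strongly generated} if it equals some $\langle B\rangle_d$.

\begin{lemma}\label{thick}
Let $L$ be an ample equivariant line bundle on $U$.
\begin{enumerate}[$($i$)$]
\item If a thick subcategory $\T\subset\D(H)$ is stable under $L^{\pm1}\otimes-$, and $E'\in\T$, then $\T$ contains every $E$ with $\supp E\subset\supp E'$.
\item The category $\D(H)$ is strongly generated.
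\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{For}$ be the functor which forgets equivariance. On quasi-coherent factorizations it has a right adjoint, which sends $\mathrm{For}\,E$ to $\bigoplus_iE[2i]$. Suppose that $\mathrm{For}\,E\in\langle\mathrm{For}\,B\rangle_d$. Then $E\in\langle\bigoplus_iB[2i]\rangle_d$. As $E$ and $B$ are compact, \cite[Proposition~2.2.4]{BV} gives $E\in\langle B\rangle_d$.

By Stevenson's theorem \cite{St}, support gives a bijection between the thick $\mathrm{Perf}(H)$-submodules of the non-equivariant singularity category and the specialization closed subsets of the singular locus. The powers of $L$ generate $\mathrm{Perf}(H)$. So, in (i), $\mathrm{For}\,E$ is generated by finitely many objects $\mathrm{For}(L^j\otimes E')$. Claim (i) now follows from the first paragraph.

The non-equivariant category is strongly generated, since $D^b\mathrm{Coh}(H)$ is \cite[Theorem~7.38]{Ro}. The structure sheaf of the reduced singular locus is equivariant and has full support. By Stevenson's theorem, a finite sum $B$ of its twists by powers of $L$ generates the non-equivariant category. That category is therefore $\langle\mathrm{For}\,B\rangle_d$ for some $d$, and (ii) follows.
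\end{proof}

\subsection{The slice and the potential}

Fix a partition $\mu$ of $n$. Give $V$ a basis $e_{a,b}$, where $a,b\geq0$ and $a<\mu_{b+1}$, and put $e_{a,b}=0$ for all other indices. Define
\[
x_0e_{a,b}=e_{a+1,b},\qquad y_0e_{a,b}=e_{a,b+1},\qquad v=e_{0,0}.
\]
Then $x_0$ and $y_0$ commute and have Jordan types $\mu$ and $\mu^t$. Grade $V$ by $\deg e_{a,b}=b$, and let $\gamma:\Gm\to G$ be the corresponding cocharacter. In the induced grading, $x_0\in\g_0$ and $y_0\in\g_1$.

An endomorphism of negative degree which commutes with $y_0$ kills $V_0$, and hence is zero. By duality for the trace form, $\g_{>0}\subset[\g,y_0]$. Choose a graded complement $\mathfrak{s}\subset\g_{\leq0}$ to $[\g,y_0]$, and put $S=y_0+\mathfrak{s}$.

The action $t\cdot y=t\gamma(t)^{-1}y\gamma(t)$ contracts $S$ to $y_0$ as $t\to0$. Consequently, $\g=\mathfrak{s}+[\g,y]$ for all $y\in S$. Moreover, each nilpotent $y\in S$ has Jordan type $\geq\mu^t$, with equality only for $y=y_0$.

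Let $t\in\Gm$ act on $\tg_\nu$ through $\gamma(t)^{-1}$. On $\tg_\nu\times S$, consider the non-zero function of weight one
\[
W(x,\phi,y)=\tr\big((x_0-x)y\big).
\]
Denote its zero scheme by $H_\nu$. The image in $\g$ of the tangent space to $\tg_\nu$ at $(x,\phi)$ is $\mathfrak{p}_\phi+[\g,x]$. Hence $(x,\phi,y)$ is critical if and only if $y\in\mathfrak{n}_\phi$ and $(x,y)$ belongs to
\[
\Gamma=\{(x,y)\in(x_0+\mathfrak{s}^\perp)\times S:\ [x,y]=0,\ y\text{ is nilpotent}\}.
\]
The next lemma relates $\Gamma$ to a cell of the punctual Hilbert scheme, cf.\ \cite{ES}.

\begin{lemma}\label{gamma}
\begin{enumerate}[$($i$)$]
\item The projection $\Gamma\to S$ is a closed embedding. In particular, the critical loci are proper over $S$.
\item If $(x,y)\in\Gamma$, then $v$ is cyclic and $x$ is nilpotent of type $\mu$.
\item Every commuting nilpotent pair $(x,y)$ with a cyclic vector and with $x$ of type $\mu$ is conjugate to a point of $\Gamma$.
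\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in S$, transversality says that $\mathrm{ad}\,y$ is injective on $\mathfrak{s}^\perp$. So $[x,y]=0$ is a system of affine linear equations for $x$ with injective linear part. This gives (i).

Next we prove (iii). Let $v'$ be the cyclic vector. The space $x^aV/x^{a+1}V$ has dimension $d_a=(\mu^t)_{a+1}$, and $x^av'$ generates it under $y$. Hence the vectors $x^{a'}y^bv'$, where $a'\geq a$ and $b<d_{a'}$, form a basis of $x^aV$. In particular, if $b\geq d_a$, then $x^ay^bv'$ is a combination of basis vectors with $y$-exponent less than $b$. Identifying $x^ay^bv'$ with $e_{a,b}$ for $b<d_a$, we get
\begin{equation}\label{normal}
x\in x_0+\g_{<0},\qquad y\in y_0+\g_{\leq0},\qquad v'=v.
\end{equation}
We have $\g_j=\mathfrak{s}_j\oplus[\g_{j-1},y_0]$. So successive conjugations by elements of $\exp\g_{-1},\exp\g_{-2},\dots$ move $y$ into $S$, and they preserve \eqref{normal}. As $\g_{<0}\subset\mathfrak{s}^\perp$, the resulting pair lies in $\Gamma$.

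For (ii), let $(x,y)\in\Gamma$. By (i), $t\cdot(x,y)$ tends to $(x_0,y_0)$ as $t\to0$. So $x\in x_0+\g_{<0}$, and in particular $x$ is nilpotent. Thus \eqref{normal} holds, and it gives $x^ay^bv\in e_{a,b}+V_{<b}$. Therefore $v$ is cyclic and, for all $b$,
\[
\dim\sum_{j\leq b}y^j\,\mathbb{C}[x]v=\mu_1+\dots+\mu_{b+1}.
\]
By the previous paragraph, \eqref{normal} also holds in another basis, with $\mu$ replaced by the Jordan type of $x$. The same dimension count shows that this type is $\mu$.
\end{proof}

\subsection{Invariant thick subcategories}

Put $\D=\D(H_{(1^n)})$. The scheme $H_\nu$ is the base change of $\tg_\nu$ along the equivariant map $H_{(n)}\to\g$. It is also the derived base change, because $W$ is not a zero divisor. By Proposition~\ref{action}, Soergel bimodules act on the equivariant derived category of $H_{(1^n)}$, with $\theta_\nu$ acting as $\pi_\nu^*\pi_{\nu*}$. The map $\pi_\nu$ is proper and has finite Tor-dimension. So this action preserves bounded coherent complexes and perfect complexes, and it descends to $\D$. The same holds for $T_s$ and $T_s'$.

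Let $\supp_SE$ be the image of $\supp E$ in $S$. Perfectness at a point is detected by the derived fibre, so $\supp\pi_\nu^*E=\pi_\nu^{-1}(\supp E)$. We also have $\supp\pi_{\nu*}E\subset\pi_\nu(\supp E)$. It follows that $\supp_S\rF E\subset\supp_SE$ for every Soergel bimodule $\rF$. Since the elements of a nilradical of type $\nu$ have Jordan type $\leq\nu^t$, we also get, for a partition $\nu$:
\begin{equation}\label{type}
\text{each $y\in\supp_S\theta_\nu E$ has Jordan type $\leq\nu^t$.}
\end{equation}
In particular, $\theta_\nu$ annihilates $\D$ if $\nu\not\leq\mu$. Let $\D_0$ be the invariant thick subcategory of all $E$ with $\supp_SE\subset\{y_0\}$.

For a critical point $z\in H_{(1^n)}$, let $\cO_{[z]}\in\D$ be the structure sheaf of the closure of its $\Gm$-orbit.

\begin{lemma}\label{orbit}
The support of $\cO_{[z]}$ is the closure of the orbit of $z$. If $\pi_\nu(z)$ is critical, then $\supp\theta_\nu\cO_{[z]}$ contains the whole fibre of $\pi_\nu$ through $z$.
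\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of the orbit of $\pi_\nu(z)$. At $\eta$, the complex $\pi_{\nu*}\cO_{[z]}$ is a non-zero sum of shifts of the residue field. The local ring of $H_\nu$ at $\eta$ is singular, so this complex is not perfect. Hence $\pi_\nu(z)\in\supp\pi_{\nu*}\cO_{[z]}$, and the second claim follows. The case $\nu=(1^n)$ gives the first claim.
\end{proof}

\begin{proposition}\label{classify}
Let $E'\in\D$, and let $\T$ be the thick subcategory generated by all $\rF E'$, where $\rF$ is a Soergel bimodule. Then $\T$ consists of all $E$ with $\supp_SE\subset\supp_SE'$.
\end{proposition}

\begin{proof}
We first show that $L_i\otimes\T=\T$ for all $i$, following an idea from \cite{OR}. The vector $v$ defines a $\Gm$-invariant section of $L_n=V/\phi_{n-1}$. At a critical point, $\phi_{n-1}$ is stable under $x$ and $y$, so it does not contain the cyclic vector $v$. Hence the cone of this section is acyclic near the critical locus, and $L_n\otimes E\cong E$ for all $E\in\D$.

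Assume that $L_{i+1}\otimes\T=\T$, and put $s=(i,i+1)$. By \eqref{ex1}, we have $T_s\T\subset\T$. By \eqref{absorb}, $T_s\T$ contains $\theta_sE$ for each $E\in\T$. Using \eqref{ex1} again, we see that $T_s\T$ generates $\T$ as a thick subcategory. By \eqref{ex2} and \eqref{absorb}, the same is true for $T_s'\T$. But
\[
T'_sE\cong L_i\otimes T_s(L_{i+1}^{-1}\otimes E),
\]
so $T'_s\T$ generates $L_i\otimes\T$. Hence $L_i\otimes\T=\T$.

A suitable product of powers of the $L_i$ is ample. Let $\Sigma$ be the union of the supports of the finitely many objects $\rF E'$ with $\rF$ indecomposable. By Lemma~\ref{thick}(i), $\T$ consists of all objects supported in the closed set $\Sigma$. It remains to show that $\Sigma$ is a union of fibres of the projection from the critical locus to $S$.

By Lemma~\ref{gamma}(i), such a fibre is the set of complete flags which are stable under a fixed pair $(x,y)\in\Gamma$. These flags are the composition series of the $\mathbb{C}[x,y]$-module $V$. Any two composition series are connected by changing one term at a time, as in the proof of the Jordan--H\"older theorem.

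So let $z\in\Sigma$, and let $z'\neq z$ be a point of the same fibre which differs from $z$ only in the term $\phi_i$. The nilpotent operator $y$ preserves two lines in $\phi_{i+1}/\phi_{i-1}$, and hence vanishes on this space. Thus $\pi_s(z)$ is critical for $s=(i,i+1)$. We have $\cO_{[z]}\in\T$, so $\theta_s\cO_{[z]}\in\T$. Now Lemma~\ref{orbit} gives $z'\in\Sigma$.
\end{proof}

\subsection{The cell $2$-representation}

\begin{proposition}\label{cell}
The category $\D_0$ contains a full $2$-subrepresentation $\mathbf{Q}$, equivalent to $\bC_\mu$, which generates $\D_0$ as a thick subcategory. For $Q,Q'\in\mathbf{Q}$ and $i\neq0$, we have $\Hom(Q,Q'[i])=0$.
\end{proposition}

\begin{proof}
Let $\mathrm{Fl}_\mu$ be the variety of flags of type $\mu$. Then $\tg_\mu\times S$ is a vector bundle over $\mathrm{Fl}_\mu\times S$ with fibres $\mathfrak{p}_\phi$. We have $W=\tr(x_0y)-\langle x,\beta\rangle$, where $\beta$ is the section of the dual bundle given by $\beta(\phi,y)=y+\mathfrak{n}_\phi$.

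The zero scheme of $\beta$ is $T^*\mathrm{Fl}_\mu\times_\g S$. By transversality of $S$, it is smooth of the expected dimension, which is zero. Comparing Jordan types, we see that it is the single point given by $y_0$ and the flag $(\ker y_0^i)_i$. Let $\Lambda\subset H_\mu$ be the fibre of the bundle over this point, and put $E_0=\cO_\Lambda\in\D(H_\mu)$.

In a local trivialization, the components $\beta_j$ of $\beta$ are local coordinates on the base. Since $\tr(x_0y_0)=0$, we can write $W=\sum_j\beta_jc_j$, where the $c_j$ restrict to a system of affine coordinates on $\Lambda$. Thus $E_0$ is represented near $\Lambda$ by the Koszul factorization of this sum. Its endomorphism complex is quasi-isomorphic to the Koszul complex of the $c_j$ on $\Lambda$. Hence $\Hom^\bullet(E_0,E_0)=\mathbb{C}$.

An element of $R^\mu$ acts on $E_0$ by a scalar. This scalar must be its value at the unique critical point, where $x=x_0$ is nilpotent. So $R^\mu_+$ annihilates $E_0$.

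Put $P=\pi_\mu^*E_0$. Then $\pi_{\mu*}P\cong E_0\otimes_{R^\mu}R$. So $\theta_\mu P$ is a non-zero sum of copies of $P$, and adjunction gives
\[
\Hom^\bullet(P,P)=R/R^\mu_+R,
\]
concentrated in degree zero. In particular, $P$ is indecomposable. Let $\mathbf{Q}$ be the additive closure of all $\rF P$. It is annihilated by $R^{(n)}_+$, because $P$ is.

Let $Q\in\mathbf{Q}$. All $\rH\not\leq_J\J_\mu$ annihilate $\D$, and $P$ is a summand of $\theta_\mu P$. So \eqref{sandwich} gives $\theta_\mu Q\in\add P$. As $\pi_{\mu*}Q$ is a summand of $\pi_{\mu*}\theta_\mu Q$, it lies in $\add E_0$. Thus $\Hom^\bullet(P,Q)=\Hom^\bullet(E_0,\pi_{\mu*}Q)$ is finite dimensional and concentrated in degree zero. By adjunction, the same holds for any two objects of $\mathbf{Q}$. So $\mathbf{Q}$ is a finitary $2$-representation of $\cS$.

If $Q\neq0$ is a summand of $\rF P$, then $\Hom(P,\rF^*Q)\neq0$. Hence $\theta_\mu\rF^*Q$ is non-zero, and it contains $P$ as a summand. So $\mathbf{Q}$ is transitive with apex $\J_\mu$. By Lemma~\ref{recognize}, it is equivalent to $\bC_\mu$. Finally, $\supp_SP=\{y_0\}$, so $\mathbf{Q}$ generates $\D_0$ by Proposition~\ref{classify}.
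\end{proof}

\subsection{The derived and the stable category}

Let $B$ be an additive generator of $\mathbf{Q}$, and put $A=\End(B)$. Then $\overline{\bC_\mu}$ is the category $\mathrm{mod}\,A$ of finite dimensional right $A$-modules.

\begin{theorem}\label{thmE}
The functor $\Phi=R\Hom(B,-)$ is an equivalence $\D\to D^b(\mathrm{mod}\,A)$ which identifies $\D_0$ with the perfect complexes. It induces an equivalence of $2$-representations $\D/\D_0\simeq\St(\bC_\mu)$.
\end{theorem}

\begin{proof}
The ring $\mathbb{C}[S]$ is a polynomial ring on homogeneous generators $\zeta_1,\dots,\zeta_k$ of positive weights. By Subsection~\ref{sing} and Lemma~\ref{gamma}(i), $\Hom^\bullet(E,E')$ is a finitely generated graded $\mathbb{C}[S]$-module supported on $\supp_SE$. So it vanishes in sufficiently negative degrees, and it is finite dimensional if $E\in\D_0$.

By Proposition~\ref{cell}, the dg endomorphism algebra of $B$ is quasi-isomorphic to $A$, and $B$ generates $\D_0$. Hence $\Phi$ takes values in $D^b(\mathrm{mod}\,A)$ and identifies $\D_0$ with the perfect complexes. Moreover, it is bijective on $\Hom(E,E')$ whenever $E\in\D_0$.

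Now let $E$ and $E'$ be arbitrary. Tensoring $E$ with the dual Koszul complex of $\zeta_1^N,\dots,\zeta_k^N$, we obtain a map $E_N\to E$ with $E_N\in\D_0$. Its cone is an iterated extension of objects $E[j]$ with $j\geq2N$. For $j\gg0$, both $\Hom(E[j],E')$ and $\Hom(\Phi E[j],\Phi E')$ vanish. So, for $N\gg0$,
\[
\Hom(E,E')\cong\Hom(E_N,E')\cong\Hom(\Phi E_N,\Phi E')\cong\Hom(\Phi E,\Phi E').
\]
Thus $\Phi$ is fully faithful.

Since $\D$ is idempotent complete, the essential image of $\Phi$ is a thick subcategory. It contains $A$, and it is strongly generated by Lemma~\ref{thick}(ii). By the theorem of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS}, the only strongly generated thick subcategory of $D^b(\mathrm{mod}\,A)$ which contains $A$ is the whole category. So $\Phi$ is an equivalence.

Let $\mathcal{A}\subset\D$ consist of the objects $E$ with $\Hom(B,E[i])=0$ for all $i\neq0$. By adjunction, $\mathcal{A}$ is stable under Soergel bimodules. The functor $\Hom(B,-):\mathcal{A}\to\mathrm{mod}\,A$ is an equivalence. It intertwines the actions, by the proof of Lemma~\ref{yoneda}.

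The algebra $A$ is self-injective. Indeed, $1$-morphisms preserve injective modules, and $\rF(\J_\mu)$ sends every non-zero module to a non-zero projective one, as in the proof of Theorem~\ref{thmC}(iii). So some non-zero projective module is injective, and by transitivity all of them are.

By Rickard's theorem \cite{Ri}, the stable category of a self-injective algebra is the quotient of its bounded derived category by the perfect complexes. Therefore the inclusion $\mathcal{A}\subset\D$ induces an equivalence $\St(\bC_\mu)\to\D/\D_0$, and this equivalence commutes with the actions.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}\label{final}

By Theorems~\ref{thmC}(iii) and~\ref{thmE}, condition (a) holds if and only if there is a non-zero morphism $\bN\to\D/\D_0$.

We use the following construction twice. Let $(x,y)\in\Gamma$, where $y\neq y_0$ has Jordan type $\nu^t$. The flag $(\ker y^i)_i$ has type $\nu$ and is stable under $x$, and its nilradical contains $y$. Refine it to a complete flag $\phi$ which is stable under $x$ and $y$. Put $z=(x,\phi,y)$ and $Z=\cO_{[z]}$. Both $z$ and $\pi_\nu(z)$ are critical, so Lemma~\ref{orbit} gives
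\begin{equation}\label{test}
\supp_SZ=\Gm y\cup\{y_0\},\qquad \theta_\nu Z\notin\D_0 .
\end{equation}

Assume (b). By Lemma~\ref{gamma}(iii), we may take $(x,y)\in\Gamma$, and $y\neq y_0$ because $\lambda\neq\mu$. Let $Z$ be as above, with $\nu=\lambda$. Since $x$ is nilpotent, all $\xi_i$ vanish on the orbit closure of $z$, so they annihilate $Z$.

Let $\nu'\not\leq\lambda$ be a partition. Then $\lambda^t\not\leq(\nu')^t$, so \eqref{type} and \eqref{test} give $\theta_{\nu'}\rF Z\in\D_0$ for all $\rF$. Each element of $\J_{\nu'}$ is a summand of some $\rG\theta_{\nu'}\rF$. Hence all $\rH\not\leq_J\J_\lambda$ annihilate $Z$ in $\D/\D_0$. By \eqref{test} and Lemma~\ref{universal}, there is a non-zero morphism $\bC_\lambda\to\D/\D_0$. The simple transitive quotient of $\bN$ is $\bC_\lambda$, by \cite[Proposition~3]{CM}. Composing with the projection $\bN\to\bC_\lambda$, we obtain (a).

Conversely, let $\Psi:\bN\to\D/\D_0$ be non-zero. By transitivity, $\Psi$ kills no non-zero object. Choose $X\in\bN$ with $\theta_\lambda X\neq0$, and let $E\in\D$ represent $\Psi X$. Then $\theta_\lambda E\notin\D_0$, so there is a point $y\neq y_0$ in $\supp_S\theta_\lambda E\subset\supp_SE$. Let $(x,y)\in\Gamma$ be the corresponding pair. By \eqref{type}, $y$ has Jordan type $\nu^t$ with $\nu\geq\lambda$.

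Suppose that $\nu>\lambda$. Then $\theta_\nu$ annihilates $\bN$, so $\theta_\nu\rF E\in\D_0$ for all $\rF$. The object $Z$ constructed above satisfies $\supp_SZ\subset\supp_SE$. By Proposition~\ref{classify}, it lies in the thick subcategory generated by the objects $\rF E$. Hence $\theta_\nu Z\in\D_0$, which contradicts \eqref{test}.

So $y$ has Jordan type $\lambda^t$, and $\lambda\neq\mu$ because $y\neq y_0$. By Lemma~\ref{gamma}(ii), the pair $(x,y)$ has a cyclic vector and $x$ is nilpotent of type $\mu$. This proves (b). \qed

\end{document}
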